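\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Id}{\operatorname{Id}}

\title{Effective generation of adjoint vector bundles\\
by counting linear conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Cataldo's effective theorem for $N$-nef vector
bundles: global generation, separation of points, generation of jets and the
Matsusaka-type bound, all with the original constants. The proof rests on the
fact that a linear system of small codimension has a small base locus. This
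replaces the tie-breaking and the lifting of divisors in the method of Angehrn
and Siu, and it makes the statement on jets a corollary of the one on points.
No theory of singular metrics on vector bundles is needed, and no effective
generation theorem for line bundles is assumed.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This note gives a new proof of Theorem 5.2.2 of \cite{dC}. That theorem answers
the question from which de Cataldo's paper starts: do the effective results on
adjoint line bundles survive a twist by a semi-positive vector bundle?

Consider line bundles first. Let $L$ be ample on a projective manifold $X$ of
dimension $n$. Angehrn and Siu \cite{AS} proved that $K_X+mL$ separates $p$
points when $m\ge\frac12(n^2+2pn-n+2)$; see also \cite{Ts}, and \cite{Ko},
\cite[\S10.4]{La} for algebraic accounts of the method. Jets of $2K_X+mL$ were
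obtained by a separate induction in \cite{S96} and \cite{D96}. Matsusaka's
theorem was made effective in \cite{S93} and \cite{D96}. Recently Han \cite{Han}
obtained a linear bound for freeness, along with results on point separation,
and the preprint \cite{OAI} gives Fujita's bound $m\ge n+1$ for freeness. These
sharper results need more machinery: subadjunction and multiplicity estimates in
the first case, and a variational problem on valuations and bases in the second.

De Cataldo takes the singular metrics of Angehrn--Siu and Siu as given. He
transfers them to higher rank through a theory of singular metrics on vector
bundles and a vanishing theorem of Nadel type. Here is the first part of his
result; the whole of it is Theorem \ref{main} below.

\medskip\noindent
{\bf Effective separation of points.} {\em For an $N$-nef bundle $E$ and
$m\ge\frac12(n^2+2pn-n+2)$, the sections of $E\otimes(K_X+mL)$ separate any $p$
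points. In particular, $m\ge\frac12(n^2+n+2)$ gives global generation.}

\medskip
Our proof simplifies three things.

\smallskip\noindent
1) {\em The construction of an isolated singularity.} The usual argument follows
a log canonical center. At each step it makes the center irreducible by
tie-breaking, builds a divisor on it, and lifts that divisor to $X$ while
controlling the lift away from the center. With several points it must also keep
track of which of them lie on the center. We only count linear conditions.
{\em Every} subspace of $H^0(X,kL)$ of codimension somewhat less than $k^d/d!$
has a base locus of dimension less than $d$. So each point may impose its own
conditions, regardless of the others, and we intersect the resulting subspaces.

\smallskip\noindent
2) {\em Jets.} If a line bundle separates $R+1$ points, then a subsystem of
codimension at most $R$ has at most $R$ base points. This remark replaces the
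induction of \cite{S96} and \cite{D96}.

\smallskip\noindent
3) {\em Higher rank.} The bundle $E$ enters through one application of the
classical $L^2$-estimate, for a smooth metric on an affine open set. No
regularization or coherence theorem is needed. The general vanishing theorem of
\cite[\S4]{dC} is neither used nor reproved.

\medskip
Several ideas are borrowed. The descent on dimension, and the passage to a
general point followed by semicontinuity, are due to Angehrn and Siu. Lemma
\ref{small} is a Hilbert function bound of a known kind (cf.\ \cite{So}). A
restriction estimate which is uniform over all subvarieties is also a key input
of \cite{OAI}, where semicontinuity is applied over a flag variety. Lemma
\ref{sections} is the standard H\"ormander--Bombieri argument. Using highly
vanishing sections of $K_X+mL$ as a metric goes back to \cite{S96}. For $n\ge3$,
our proof of the Matsusaka-type bound follows \cite{S93} and \cite{D96}; we give
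it in full since \cite{dC} leaves that part to the reader. The contribution of
this note lies in the shortcuts 1) and 2).

\medskip
In \S1 we list the results we quote. \S2 introduces weights and shows how they
produce sections. \S3, the core of the note, constructs a weight with an isolated
pole. \S4 states and proves the theorem.

\section{Notation and preliminaries}

We work over $\C$. Throughout, $X$ is a connected projective manifold of
dimension $n\ge1$ and $L$ is an ample line bundle on it. Line bundles are written
additively. Subvarieties and curves are reduced and irreducible.

A vector bundle $F$ {\em generates jets of orders $s_1,\dots,s_p$} if
\[
H^0(X,F)\longrightarrow
\bigoplus_{i=1}^p F\otimes\mathcal O_X/\mathfrak m_{x_i}^{s_i+1}
\]
is onto for all distinct $x_1,\dots,x_p$. When all $s_i=0$, we say that $F$
{\em separates $p$ points}. It is {\em $1$-jet ample} if it separates two points
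and generates jets of order $1$ at every point.

\medskip\noindent
{\bf $N$-nef bundles.} We write $\ge_N$ for inequality in the sense of Nakano,
that is, on all tensors of $T_X\otimes E$. Let $\omega$ be a K\"ahler form. The
bundle $E$ is {\em $N$-nef} if for each $\epsilon>0$ it has a hermitian metric
with curvature $\Theta\ge_N-\epsilon\,\omega\otimes\Id$. The choice of $\omega$
is irrelevant, and by $\mathcal C^2$-approximation the metrics may be taken
smooth. Nef line bundles are $N$-nef, and twisting by one preserves $N$-nefness.

\medskip\noindent
{\bf Quoted results.} The separation of points uses three general theorems.

\smallskip\noindent
{\bf (A)} {\em The $L^2$-estimate} \cite[Th\'eor\`eme 4.1]{D82}. Let $U$ be a
Stein manifold of dimension $n$ with any K\"ahler form $\omega$. Let $F$ be a
holomorphic bundle with a smooth metric such that $\Theta\ge_N\omega\otimes\Id$.
Then every $\bar\partial$-closed $F$-valued $(n,1)$-form in $L^2$ equals
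$\bar\partial u$ for some $u$ in $L^2$.

\smallskip\noindent
{\bf (B)} {\em Hironaka's theorem.} Given finitely many non-zero ideal sheaves on
$X$, there is a birational morphism $\pi:X'\to X$ from a projective manifold on
which they become invertible, and such that their divisors together with that of
the Jacobian of $\pi$ have simple normal crossing support.

\smallskip\noindent
{\bf (C)} {\em Semicontinuity} \cite[Theorem 0.2(1)]{DK}. For a compact set $K$
in a complex manifold, the number
$c_K(\varphi)=\sup\{c\ge0: e^{-2c\varphi}\text{ is integrable near }K\}$ is lower
semicontinuous in the plurisubharmonic function $\varphi$, for the
$L^1_{\rm loc}$ topology.

\smallskip
The last three parts of Theorem \ref{main} also use the following textbook facts;
see \cite[\S\S1.5, 1.6, 2.2]{La}.

\smallskip\noindent
{\bf (D)} $K_X+(n+1)L$ is nef (Mori).

\smallskip\noindent
{\bf (E)} If $H$ is ample and $\beta=L^{n-1}H/L^n$, then
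$L^{n-i}H^i\le\beta^iL^n$ for $0\le i\le n$ (Khovanskii--Teissier).

\smallskip\noindent
{\bf (F)} If $P,Q$ are nef on a projective variety of dimension $d$ and
$P^d>dP^{d-1}Q$, then $P-Q$ is big (Siu). A big class is the sum of an ample and
an effective $\mathbb Q$-divisor (Kodaira).

\section{Weights}

\subsection{Poles and thresholds}

A {\em system} is a non-zero subspace $W\subseteq H^0(X,M)$, where $M$ is a line
bundle. Its base locus is $\Bs W$. Given a basis $(\sigma_j)$ of $W$, we put
$|W|^2=\sum|\sigma_j|^2$ in local trivializations.

A {\em weight} is a finite formal product $\fa=\prod W_j^{c_j}$ of systems
$W_j\subseteq H^0(X,M_j)$ with rational exponents $c_j\ge0$. We set
\[
[\fa]=\sum c_jM_j,\qquad |\fa|=\prod|W_j|^{c_j}.
\]
Away from the base loci, $|\fa|^{-2}$ is a smooth metric with semi-positive
curvature on the $\mathbb Q$-line bundle $[\fa]$.

We call $x$ a {\em pole} of $\fa$ if $|\fa|^{-2}$ is integrable on no
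neighborhood of $x$. The poles form a closed set. A pole remains a pole if we add
a factor, increase an exponent or shrink a system. Outside $\Bs W$, the weights
$\fa$ and $\fa W^c$ have the same poles.

Apply (B) to the base ideals of the systems under consideration. For a component
$F$ of the normal crossing divisor, let $\alpha_F-1$ be the order of the Jacobian
along $F$, and put $\ord_F\fa=\sum c_j\ord_FW_j$. The change of variables formula
gives
\begin{equation}\label{crit}
x\text{ is a pole of }\fa\iff
\ord_F\fa\ge\alpha_F\text{ for some $F$ with }x\in\pi(F).
\end{equation}
Hence, if $x$ is a pole of $\fa W^t$ for some $t\ge0$, there is a least such $t$,
and it is rational. We call it the {\em threshold} of $(\fa,W)$ at $x$.

\begin{lm}\label{limit}
Let $W_\nu\to W$ in a Grassmannian of non-zero subspaces of $H^0(X,M)$, and let
$y_\nu\to x$. If $y_\nu$ is a pole of $\fa W_\nu^c$ for every $\nu$, then $x$ is
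a pole of $\fa W^c$.
\end{lm}

\begin{proof}
Choose convergent bases. Near $x$, the plurisubharmonic functions
$\varphi_\nu=\log|\fa W_\nu^c|$ are uniformly bounded above and converge almost
everywhere, hence in $L^1_{\rm loc}$, to $\varphi=\log|\fa W^c|$. If $x$ is not a
pole, then \eqref{crit} gives $c_K(\varphi)>1$ for a small closed ball $K$ about
$x$. By (C), $\fa W_\nu^c$ has no pole in $K$ for large $\nu$, a contradiction.
\end{proof}

\subsection{From weights to sections}

\begin{lm}\label{sections}
Let $E$ be $N$-nef, $M$ a line bundle and $\fa$ a weight with $M-[\fa]$ ample.
Put $F=E\otimes(K_X+M)$.

\smallskip\noindent
{\rm(a)} If $x$ is an isolated pole of $\fa$, then $F$ has a section which takes
any given value at $x$ and vanishes at all other poles.

\smallskip\noindent
{\rm(b)} If $\fa$ has finitely many poles and $|\fa|=O(|z-x_i|^{n+s_i})$ at
distinct points $x_1,\dots,x_p$, then $F$ has a section with any given jets of
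orders $s_i$ at the $x_i$.
\end{lm}

\begin{proof}
Give $M-[\fa]$ a smooth metric whose curvature is a K\"ahler form $2\omega$, and
give $E$ a smooth metric with $\Theta\ge_N-\omega\otimes\Id$. Multiplying these
by $|\fa|^{-2}$ we get a metric on $E\otimes M$. On the complement $U$ of an
ample divisor containing the base loci, this metric is smooth and has
$\Theta\ge_N\omega\otimes\Id$. The set $U$ is affine.

Let $x$ be an isolated pole and $f$ a holomorphic section of $F$ near $x$. Let
$\chi$ be a cut-off function, equal to $1$ near $x$, whose support is small and
contains no other pole. The support of $\bar\partial(\chi f)$ contains no pole,
so this form is in $L^2$. By (A) it equals $\bar\partial u$ on $U$, with $u$ in
$L^2$.

The section $\sigma=\chi f-u$ is holomorphic on $U$. Since $|\fa|$ is locally
bounded, $\sigma$ is square-integrable for a smooth metric on $X$, so it extends
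holomorphically to $X$. By construction $|\sigma-f|^2|\fa|^{-2}$ is integrable
near $x$, and $|\sigma|^2|\fa|^{-2}$ is integrable near every other pole. This
proves (a).

A holomorphic germ $g$ for which $|g|^2|z|^{-2(n+s)}$ is integrable lies in
$\mathfrak m^{s+1}$. So (b) follows by taking $x=x_1,\dots,x_p$ in turn and
adding the sections.
\end{proof}

\section{Linear systems of small codimension}

\subsection{The size of the base locus}

Fix $k_0\ge1$ such that $k_0L$ is very ample.

\begin{lm}\label{small}
Let $1\le d\le n$ and let $k>k_0^{d+1}$ be a multiple of $k_0$. If a subspace
$W\subseteq H^0(X,kL)$ has codimension less than $(k-k_0^{d+1})^d/d!$, then
$\dim\Bs W<d$. In particular $W\ne0$.
\end{lm}

\begin{proof}
Suppose that $\Bs W$ contains a subvariety $Z$ of dimension $d$. Put $D=k_0^d$
and $j=k/k_0$. General sections $z_0,\dots,z_d$ of $k_0L$ define a finite map
$Z\to\PP^d$ of degree $k_0^d\,(L^d\cdot Z)\ge D$. The quotients $z/z_0$ with
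$z\in H^0(X,k_0L)$ generate the field $\C(Z)$, so a general one is a primitive
element over $\C(\PP^d)$. For such a $z$, the sections
\[
z^i\cdot(\text{monomial of degree $j-i$ in }z_0,\dots,z_d),\qquad 0\le i<D,
\]
are linearly independent on $Z$, hence modulo $W$. Their number is at least
$D(j-D)^d/d!=(k-k_0^{d+1})^d/d!$, a contradiction.
\end{proof}

\subsection{Restoring a pole}

Lowering an exponent below the threshold removes a pole. The next lemma counts
the linear conditions needed to bring it back.

\begin{lm}\label{restore}
Suppose that $(\fa,W)$ has threshold $\gamma>0$ at $x$ and that
$\dim\Bs W\le d$. Let $q\ge1$ be an integer, $c>d/q$ a rational number, and
$b=\binom{q+d-1}{d}$. Let $V=H^0(X,kL)$ have dimension greater than $b$. Then for
every rational $t<\gamma$ close enough to $\gamma$, there is a subspace
$W'\subset V$ of codimension $b$ such that $x$ is a pole of $\fa W^t(W')^c$.
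\end{lm}

\begin{proof}
Apply (B) to $W$ and the systems of $\fa$. By \eqref{crit} there is a component
$F$ with
\[
x\in Z:=\pi(F),\qquad \ord_FW>0,\qquad \ord_F\fa+\gamma\ord_FW=\alpha_F.
\]
Since $Z\subseteq\Bs W$, we have $e:=\dim Z\le d$. Take any rational
$t\in[0,\gamma)$ such that $\epsilon:=(\gamma-t)\ord_FW\le c-d/q$.

Let $\eta$ be a general point of $F$: it lies on no other component, $y=\pi(\eta)$
is a smooth point of $Z$, and $F\to Z$ is a submersion at $\eta$. Vanishing to
order at least $q$ at $y$ after restriction to $Z$ imposes at most
$\binom{q+e-1}{e}\le b$ conditions on $V$. Choose a subspace $V_y\subset V$ of
codimension $b$ whose members satisfy them. We claim that $y$ is a pole of
$\fa W^tV_y^c$.

Take coordinates $(w,u,v)$ centered at $\eta$ such that $F=\{w=0\}$ and $F\to Z$
is given by $u=(u_1,\dots,u_e)$. Then $|V_y|\circ\pi=O(|w|+|u|^q)$. Thus the
pull-back of $|\fa W^tV_y^c|^{-2}$, multiplied by the squared modulus of the
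Jacobian, is at least a positive constant times
\[
|w|^{2(\epsilon-1)}\,(|w|+|u|^q)^{-2c}.
\]
Integrating in $v$ and over the ball $|u|\le|w|^{1/q}$ leaves at least a positive
constant times $|w|^{2(\epsilon-c+e/q)-2}$. This is not integrable at $w=0$,
because $\epsilon-c+e/q\le0$. The claim follows.

The general points $\eta$ are dense in $F$, so we may let $y$ tend to $x$. Along
a subsequence, $V_y$ converges in the Grassmannian to some $W'$. Now apply Lemma
\ref{limit}.
\end{proof}

\subsection{Weights with an isolated pole}

\begin{pr}\label{isolated}
Let $S\subset X$ be a non-empty set of at most $p$ points, and let
$m>\sum_{d=1}^n d\,p^{1/d}$. There is a weight of class $\tau L$, with $\tau<m$,
such that all points of $S$ are poles and at least one of them is an isolated
pole.
\end{pr}

\begin{proof}
For an integer $q\ge2$ and $1\le d\le n$, put
\[
b_d=\binom{q+d-1}{d}\le\frac{(q+d)^d}{d!},\qquad c_d=\frac d{q-1},
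\]
and let $k_d$ be the least multiple of $k_0$ greater than
$p^{1/d}(q+d)+k_0^{d+1}$. As $q\to\infty$ we have $c_dk_d\to d\,p^{1/d}$. Fix $q$
such that $\sum c_dk_d<m$. By Lemma \ref{small},
\begin{equation}\label{codim}
W\subseteq H^0(X,k_dL),\quad \operatorname{codim}W\le p\,b_d
\quad\Longrightarrow\quad \dim\Bs W<d.
\end{equation}
In particular $h^0(X,k_dL)>p\,b_d$.

For $d=n,n-1,\dots,1$ we construct a weight $\fa_d$ of class $\tau_dL$, with
$\tau_d\le\sum_{i>d}c_ik_i$, and a system $W_d\subseteq H^0(X,k_dL)$ of
codimension at most $p\,b_d$, such that
\begin{quote}
every point of $S$ is a pole of $\fa_dW_d^{c_d}$, and some point of $S$ is not a
pole of $\fa_d$.
\end{quote}

Let $\fa_n$ be the empty product, and let $W_n$ consist of the sections vanishing
to order at least $q$ at each point of $S$. This works because $c_nq>n$.

Suppose that $\fa_{d+1}$ and $W_{d+1}$ are given. For $x\in S$, let
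$\gamma_x\le c_{d+1}$ be their threshold at $x$. Put $\gamma=\max\gamma_x$, which
is positive, and $T=\{x\in S:\gamma_x=\gamma\}$. For a rational $t<\gamma$ close
to $\gamma$, set
\[
\fa_d=\fa_{d+1}W_{d+1}^t.
\]
The poles of $\fa_d$ in $S$ are exactly the points of $S\setminus T$. By
\eqref{codim} we have $\dim\Bs W_{d+1}\le d$. So, if $t$ is close enough to
$\gamma$, Lemma \ref{restore} gives for each $x\in T$ a subspace
$W'_x\subset H^0(X,k_dL)$ of codimension $b_d$ such that $x$ is a pole of
$\fa_d(W'_x)^{c_d}$. Then
\[
W_d=\bigcap_{x\in T}W'_x
\]
has the required properties.

The weight we want is $\fa_1W_1^{c_1}$. Indeed, some $x\in S$ has a neighborhood
containing no pole of $\fa_1$, and $\Bs W_1$ is finite by \eqref{codim}. So this
$x$ is an isolated pole.
\end{proof}

\section{Effective results}

\subsection{Points and jets}

The constants of \cite{dC} are
\begin{gather*}
m_1(n,p)=\tfrac12(n^2+2pn-n+2),\qquad
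m_2=2n\sum_{i=1}^p\binom{3n+2s_i-3}{n}+2pn+1,\\
m_3=\Big(pn+\sum s_i\Big)m_1(n,1),\qquad m_4=(n+1)\,m_1(n,1),\\
e_n=3^{n-2}\Big(\frac n2+\frac34\Big)+\frac14,\qquad
C_n=(2n)^{(3^{n-1}-1)/2}\,(n^3-n^2-n-1)^{e_n}.
\end{gather*}
We also put
\[
\ell=L^n,\qquad \mu=n+2+\frac{L^{n-1}K_X}{L^n}.
\]
By (D), $\mu\ge1$.

\begin{tm}[{\cite[Theorem 5.2.2]{dC}}]\label{main}
Let $E$ be an $N$-nef vector bundle on $X$, and let $L$ and $A$ be ample line
bundles.
\begin{enumerate}
\item[\rm(1)] For $m\ge m_1(n,p)$, the bundle $E\otimes(K_X+mL)$ separates $p$
points. In particular it is globally generated for $m\ge\frac12(n^2+n+2)$.
\item[\rm(2)] For $m\ge m_2$, the bundle $E\otimes(2K_X+mL)$ generates jets of
orders $s_1,\dots,s_p$.
\item[\rm(2$'$)] The same bundle is $1$-jet ample for
$m\ge 2n\binom{3n-1}{n}+2n+1$, which is the value of $m_2$ at $p=s_1=1$.
\item[\rm(3)] For $m\ge m_3$, the bundle
$E\otimes\big((pn+\sum s_i+1)K_X+mL+A\big)$ generates jets of orders
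$s_1,\dots,s_p$.
\item[\rm(4)] For $m\ge m_4$, the bundle $E\otimes\big((n+2)K_X+mL+A\big)$ is
$1$-jet ample.
\item[\rm(5)] For $n\ge2$ and $m\ge C_n\,\ell^{3^{n-2}}\mu^{e_n}$, the bundle
$E\otimes mL$ is $1$-jet ample.
\end{enumerate}
When $(X,L)=(\PP^1,\mathcal O(1))$, we exclude {\rm(3)}, {\rm(4)} and the case
$p=1$, $s_1=0$ of {\rm(2)}.
\end{tm}

\begin{rmk}
The restrictions in dimension one are not stated in \cite{dC}, but they are
needed. On $\PP^1$, take $E$ trivial, $A=L=\mathcal O(1)$, $p=1$, $s_1=0$ and the
least admissible $m$. Then the bundles in (2), (3) and (4) all equal
$\mathcal O(-1)$. In (5), $C_1$ would be a fractional power of $-2$.
\end{rmk}

\begin{rmk}
As in \cite{dC}, the theorem applies to $E\otimes\det E$ when $E$ is only
$1$-nef, that is, when the curvature inequality is required only on decomposable
tensors. Indeed, if a hermitian form $\theta$ on $T_X\otimes E$ is semi-positive
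on such tensors, then $\theta+\operatorname{Tr}_E\theta\otimes\Id\ge_N0$ by
\cite{DS}. Taking $\theta=\Theta+\epsilon\,\omega\otimes\Id$ shows that
$E\otimes\det E$ is $N$-nef.
\end{rmk}

\begin{proof}[Proof of {\rm(1)}]
The inequality of arithmetic and geometric means gives $d\,p^{1/d}\le p+d-1$.
Hence $\sum_d d\,p^{1/d}\le m_1(n,p)-1<m$. Let $S$ be a non-empty set of at most
$p$ points. By Proposition \ref{isolated} and Lemma \ref{sections}(a), there is
an $x\in S$ such that the sections vanishing on $S\setminus\{x\}$ take every
value at $x$. By induction on the size of $S$, evaluation on $S\setminus\{x\}$ is
onto. Therefore so is evaluation on $S$.
\end{proof}

\begin{proof}[Proof of {\rm(2)} and {\rm(2$'$)}]
Let $R=\sum_i\binom{2n+s_i-1}{n}$. We show that the jets are generated as soon as
\begin{equation}\label{jets}
m\ \ge\ m_1(n,R+1)+1\ =\ nR+\tfrac12n(n+1)+2.
\end{equation}
Let $W\subseteq H^0(X,K_X+(m-1)L)$ consist of the sections vanishing to order at
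least $n+s_i$ at each $x_i$. Its codimension is at most $R$. By (1), the line
bundle $K_X+(m-1)L$ separates $R+1$ points, so $W$ has at most $R$ base points.
Now apply Lemma \ref{sections}(b) with $\fa=W$ and $M=K_X+mL$.

It remains to compare constants. If $n\ge2$, then $3n+2s_i-3\ge2n+s_i-1$ and
$R\ge n+1$. So $m_2\ge2nR+2\ge nR+n(n+1)+2$, and \eqref{jets} holds. If $n=1$,
then $m_2=4\sum s_i+2p+1$, while \eqref{jets} reads $m\ge\sum s_i+p+3$. This
leaves only $p=1$, $s_1=0$, where $m\ge3$. In that case $K_X+L$ is nef, since
$(X,L)\ne(\PP^1,\mathcal O(1))$, and we apply (1) to $E\otimes(K_X+L)$.

For (2$'$), one jet of order $1$ and two jets of order $0$ give the same value
$R=\binom{2n}{n}=2\binom{2n-1}{n}$. So \eqref{jets} holds for both.
\end{proof}

\begin{proof}[Proof of {\rm(3)} and {\rm(4)}]
The line bundle
\[
G=K_X+m_1(n,1)L
\]
is free by (1). It is ample, by (D) if $n\ge2$ and by its degree if $n=1$. Hence
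the system $G_x$ of sections of $G$ vanishing at $x$ has a finite base locus.
Lemma \ref{sections}(b) with $\fa=\prod G_{x_i}^{\,n+s_i}$ gives (3). The case
$p=s_1=1$ gives the jets in (4).

To separate points $x\ne y$ in (4), take $\fa=G_x^{\,n+1}$ if $y\in\Bs G_x$.
Otherwise $G$ has a section $\sigma$ with $\sigma(y)=0\ne\sigma(x)$, and we take
$\fa=G_x^{\,n}\cdot(\C\sigma)$. In both cases $[\fa]=(n+1)G$, the point $y$ is a
pole, and $x$ is an isolated pole. Apply Lemma \ref{sections}(a), and then
exchange $x$ and $y$.
\end{proof}

\subsection{The Matsusaka-type bound}

Let $n\ge2$ and put
\[
H=(n+2)K_X+(m_4+1)L=(n+1)G+K_X+L.
\]
By (4), $H$ is very ample. We have
\begin{equation}\label{beta}
\beta:=\frac{L^{n-1}H}{L^n}=(n+2)(\mu-1)+\frac{n^3-3n}{2}\ \ge\ 1.
\end{equation}
If $mL-H$ is nef, then (4), applied to $E\otimes(mL-H)$ with $A=L$, shows that
$E\otimes mL$ is $1$-jet ample. So (5) reduces to proving that
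\begin{equation}\label{goal}
\frac{H\cdot C}{L\cdot C}\ \le\ C_n\,\ell^{3^{n-2}}\mu^{e_n}
\qquad\text{for every curve }C\subset X.
\end{equation}

\begin{lm}[cf.\ \cite{S93}, \cite{D96}]\label{onY}
Let $Y\subseteq X$ be a subvariety of dimension $d\ge2$. Put
$a=\lfloor2n\beta\rfloor$ if $Y=X$, and $a=d\,(H^d\cdot Y)(L^{d-1}H\cdot Y)$
otherwise. Then $aL-H$ has a non-zero section on the normalization
$\widetilde Y$.
\end{lm}

\begin{proof}
We first note the following. Let $Y'$ be a projective manifold of dimension $d$,
let $P$ be a free and big line bundle on it, and let $M$ be a line bundle with
$M-dP$ big. Then $H^0(Y',K_{Y'}+M)\ne0$. Indeed, by (F) there are an integer
$k\ge1$ and a non-zero section $\sigma$ of a line bundle $D$ such that
$M-dP-\frac1kD$ is ample. Choose a point $y$ at which $\sigma\ne0$ and the map
defined by $P$ is an immersion. Let $P_y$ be the system of sections of $P$
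vanishing at $y$. Then $y$ is an isolated pole of $(\C\sigma)^{1/k}P_y^{\,d}$,
and Lemma \ref{sections}(a) applies.

If $Y=X$, take $P=G$ and $M=aL-H-K_X$. Then $M-nG=\big((a+1)L-2H\big)+G$ is big
by (F), and we are done.

Otherwise let $\delta=H^d\cdot Y$, and let $Y'\to\widetilde Y$ be a resolution.
On $Y'$ take $P=H$ and $M=aL-(\delta-d-1)H$. Then $M-dH=aL-(\delta-1)H$ is big by
(F). We obtain a non-zero section of $K_{Y'}+M$, hence of
$\omega_{\widetilde Y}\otimes M$. In the embedding given by $H$, a general
projection maps $Y$ finitely and birationally onto a hypersurface of degree
$\delta$ in $\PP^{d+1}$. By adjunction, $\omega_{\widetilde Y}$ is the product of
the conductor ideal with $\mathcal O_{\widetilde Y}((\delta-d-2)H)$. So
$\omega_{\widetilde Y}\otimes M$ is a subsheaf of
$\mathcal O_{\widetilde Y}(aL-H)$.
\end{proof}

\begin{proof}[Proof of {\rm(5)} for $n\ge3$]
Fix a curve $C$ and start from $Y_n=X$. Given a subvariety $Y_d\supset C$ of
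dimension $d\ge2$, Lemma \ref{onY} provides an integer $a_d$ and an effective
divisor in $|a_dL-H|$ on $\widetilde Y_d$. If the image of this divisor does not
contain $C$, then $H\cdot C\le a_d\,L\cdot C$, and we stop. Otherwise let
$Y_{d-1}$ be a component of the image which contains $C$. If we never stop, then
$Y_1=C$.

Define $1\le Q_n\le\dots\le Q_1$ by
\[
Q_n=\ell,\qquad Q_{n-1}=2n\beta\ell,\qquad
Q_{d-1}=2n\beta^{d+1}Q_d^3\quad(2\le d\le n-1).
\]
We claim that $L^{d-i}H^i\cdot Y_d\le\beta^iQ_d$ for $0\le i\le d$. For $d=n$
this is (E). If it holds for some $d\ge2$, then the definition of $a_d$ gives
$a_dQ_d\le Q_{d-1}$. Moreover $Y_{d-1}$, when defined, is a component of an
effective cycle of class $(a_dL-H)\cdot Y_d$, so
\[
L^{d-1-i}H^i\cdot Y_{d-1}\ \le\ a_d\,L^{d-i}H^i\cdot Y_d\ \le\ \beta^iQ_{d-1}.
\]
This proves the claim.

If we stop at $Y_d$, then $H\cdot C/L\cdot C\le a_d\le Q_1$. If $Y_1=C$, then
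$H\cdot C\le\beta Q_1$. In both cases
\[
\frac{H\cdot C}{L\cdot C}\ \le\ \beta Q_1
=(2n)^{(3^{n-1}-1)/2}\,\ell^{3^{n-2}}\beta^{e_n},
\]
where we used $1+3^{n-2}+\sum_{d=2}^{n-1}(d+1)3^{d-2}=e_n$. For $n\ge3$, both
$n+2$ and $\frac12(n^3-3n)$ are at most $n^3-n^2-n-1$. So \eqref{beta} gives
$\beta\le(n^3-n^2-n-1)\mu$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of {\rm(5)} for $n=2$]
The right side of \eqref{goal} is now $4\ell\mu^2$. We have $H=4B+L$, where
$B=K_X+3L$ is nef by (D). Put
\[
\nu=B\cdot L/\ell=\mu-1,\qquad c=L\cdot C\ge1,\qquad g=B\cdot C/c\ge0.
\]
Adjunction gives $-C^2\le2+K_X\cdot C=2+(g-3)c\le gc^2$. By the Hodge index
theorem, the intersection form is negative definite on $L^\perp$. The
Cauchy--Schwarz inequality for the classes $B-\nu L$ and $C-(c/\ell)L$ of
$L^\perp$ gives
\[
(g-\nu)^2c^2\le(\nu^2\ell-B^2)\Big(\frac{c^2}{\ell}-C^2\Big)
\le\nu^2(1+\ell g)\,c^2.
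\]
Hence $g\le\ell\nu^2+2\nu$, and
$H\cdot C/L\cdot C=4g+1\le4\ell(\nu+1)^2=4\ell\mu^2$.
\end{proof}

\begin{rmk}
The curvature of $E$ is used only in Lemma \ref{sections}. The argument does not
address the question at the end of \cite{dC}, which asks whether global
generation still holds when $E$ is merely nef.
\end{rmk}

\bigskip\noindent
2020 {\em Mathematics Subject Classification}. 14C20, 14F18, 32J25, 32L10.

\noindent
{\em Key words and phrases}. Adjoint bundle, $N$-nef vector bundle, base locus,
separation of points, jets, Matsusaka's theorem.

\end{document}
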